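\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Zariski-Closures of Arbitrary Linear Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E40, 20F55, 20G20}

\begin{document}

\begin{abstract}
We determine the Zariski-closure of every complex linear group generated by pseudo-reflections, assuming neither irreducibility, discreteness nor finite generation. This covers all reflection groups in the sense of Vinberg, and extends the theorem of Audibert, Douba, Lee and Marquis on the irreducible ones. We also show that an irreducible right-angled Coxeter group of rank $N\geq4$ embeds Zariski-densely in $\SL_n^\pm(\Z)$ for all $n\geq N+2$, without passing to a finite-index subgroup, that $\SL_n(\Z)$ has Zariski-dense surface subgroups of genus two for all $n\geq3$, and that $\SL_4(\Z)$ has a Zariski-dense finitely generated subgroup that is not finitely presented.
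\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Vinberg's theory \cite{Vin} turns a Cartan matrix into discrete and faithful representations of a Coxeter group, and it has become a standard source of discrete subgroups of higher-rank Lie groups. Audibert, Douba, Lee and Marquis \cite[Thm.~1.1]{ADLM} computed the Zariski-closure of such a representation when it is irreducible and the Coxeter group is not virtually abelian: the closure is an orthogonal group or $\SL^\pm(V)$. However, a singular Cartan matrix also has many non-semisimple representations, such as the action of a Weyl group on the Cartan subalgebra of a Kac--Moody algebra. Our first result removes the irreducibility assumption on the representation.

Write $v\otimes\alpha$ for the map $x\mapsto\alpha(x)v$. Let $\rho(s)=1-v_s\otimes\alpha_s$, $s\in S$, be a representation of a Coxeter group as a reflection group on a real vector space $V$ (see \S\ref{sec:vinberg}), with Cartan matrix $A_{st}=\alpha_s(v_t)$. Let $P$ be the group of all $g\in\GL(V)$ that fix $\bigcap_s\ker\alpha_s$ pointwise and act trivially on $V/\mathrm{Span}(v_s)$. If $A$ is symmetrizable, rescale the pairs $(v_s,\alpha_s)$ so that $A$ is symmetric, and put
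\begin{equation}\label{eq:V0}
V_0=\Big\{x\in V\ \Big|\ \sum c_s\alpha_s(x)=0\text{ whenever }\sum c_sv_s=0\Big\}.
\end{equation}
This subspace contains the $v_s$. It carries a symmetric bilinear form $f$ with $f(v_s,\cdot)=\alpha_s|_{V_0}$ for all $s$, and we fix any such form.

\begin{theorem}\label{thm:vinberg}
Let $W$ be an irreducible Coxeter group of finite rank that is not virtually abelian, and let $\rho:W\to\GL(V)$ be any representation of $W$ as a reflection group.
\begin{enumerate}
\item If $A$ is symmetrizable, the Zariski-closure of $\rho(W)$ is $\{g\in P\mid g|_{V_0}\text{ preserves }f\}$. Its Lie algebra is spanned by the elements $v_s\otimes\alpha_t-v_t\otimes\alpha_s$.
\item Otherwise, the Zariski-closure of $\rho(W)$ is $P\cap\SL^\pm(V)$.
\end{enumerate}
\end{theorem}

For irreducible $\rho$ we have $P=\GL(V)$ and $V_0=V$, and we recover \cite[Thm.~1.1]{ADLM}. For the geometric representation, Item (1) is the theorem of Benoist and de la Harpe \cite{BdlH}, who allow a degenerate Tits form.

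In fact, none of the remaining hypotheses is needed to compute the closure. Let $V$ now be a finite-dimensional complex vector space. A \emph{pseudo-reflection} is an element $1-v\otimes\alpha\neq1$ of $\GL(V)$. It is a \emph{reflection} if $\alpha(v)=2$ and a \emph{transvection} if $\alpha(v)=0$. Let $\sigma_s=1-v_s\otimes\alpha_s$, $s\in S$, be any family of pseudo-reflections, possibly infinite, and set $A_{st}=\alpha_s(v_t)$. Draw an arrow $s\to t$ when $s\ne t$ and $A_{st}\neq0$. The strongly connected components of this directed graph are the \emph{blocks}. We write $s\prec t$ if there is a directed path from $s$ to $t$ but none from $t$ to $s$.

For a block $B$, let $E_B$ and $F_B$ be the spans of the $v_s$ and of the $\alpha_s$ for $s\in B$, and put
\[
P_B=\{g\in\GL(V)\mid g-1\in E_B\otimes F_B\},\qquad
U_B=E_B\Big/\Big(E_B\cap\bigcap_{s\in B}\ker\alpha_s\Big).
\]
Let $\pi_B:P_B\to\GL(U_B)$ be the natural homomorphism. We call $B$ \emph{self-dual of sign} $\eps=\pm1$ if, after rescalings $(v_s,\alpha_s)\mapsto(c_sv_s,c_s^{-1}\alpha_s)$, we have
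\begin{equation}\label{eq:selfdual}
A_{ts}=\eps A_{st}\quad\text{and}\quad A_{ss}=1+\eps\qquad(s,t\in B).
\end{equation}
In that case define $V_0$ by \eqref{eq:V0}, with $s$ ranging over $B$. Choose an $\eps$-symmetric bilinear form $f$ on $V_0$ with $f(v_s,\cdot)=\alpha_s|_{V_0}$ for $s\in B$, and let $Q_B$ be the stabilizer of $f$ in $P_B$. If $B$ is not self-dual, put $Q_B=P_B$.

\begin{theorem}\label{thm:main}
Let $G$ be the Zariski-closure of $\langle\sigma_s\mid s\in S\rangle$. For each block $B$, let $G_B$ be the Zariski-closure of $\langle\sigma_s\mid s\in B\rangle$, and let $H_B=\pi_B(G_B)$.
\begin{enumerate}
\item Let $\m=\mathrm{Span}(v_s\otimes\alpha_t\mid s\prec t)$. Then $1+\m$ is a normal unipotent subgroup of $G$, the groups $G_B$ commute with one another modulo $1+\m$, and $G=(1+\m)\prod_BG_B$.
\item For every block $B$, we have $G_B=\{g\in Q_B\mid\pi_B(g)\in H_B\}$.
\item For every block $B$, one of the following holds.
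\begin{enumerate}
\item The group $H_B$ is finite.
\item In some basis of $U_B$, the group $H_B$ consists of all monomial matrices whose nonzero entries have their product in a fixed Zariski-closed subgroup of $\C^\times$.
\item The block is self-dual, and $H_B=\mathrm O(U_B)$ if $\eps=1$, while $H_B=\Sp(U_B)$ if $\eps=-1$.
\item The block is not self-dual, and $H_B=\{g\in\GL(U_B)\mid\det g\in D\}$, where $D$ is the Zariski-closure of $\langle1-A_{ss}\mid s\in B\rangle$ in $\C^\times$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The finite groups in (a) are on the list of Shephard and Todd \cite{ST}. The closure of a real group is the set of real points of its complex closure, so Theorem \ref{thm:main} applies to every Vinberg representation of every Coxeter group. There the blocks are the irreducible components and $\m=0$, and the spherical and affine components fall under (a) and (b).

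\subsection{Applications to thin subgroups of $\SL_n(\Z)$}

By \cite[Thm.~1.2]{ADLM}, an irreducible right-angled Coxeter group of rank $N\geq3$ has, for each $n\geq N$, a finite-index reflection subgroup that embeds Zariski-densely in $\SL_n^\pm(\Z)$ as a reflection group. The index must grow with $n$, because irreducibility requires at least $n$ generating reflections. By letting two of the generators act as involutions that are not reflections, we can keep the group fixed.

\begin{theorem}\label{thm:racg}
Let $W$ be an irreducible right-angled Coxeter group of finite rank $N$.
\begin{enumerate}
\item If its Coxeter diagram is not a tree, then $W$ embeds Zariski-densely in $\SL_n^\pm(\Z)$ for every $n\geq N$.
\item If its Coxeter diagram is a tree and $N\geq4$, the same holds for every $n\geq N+2$.
\end{enumerate}
If $W$ is Gromov-hyperbolic, these embeddings can be chosen $P_1$-Anosov.
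\end{theorem}

We do not decide which tree groups embed for $n=N$ or $N+1$, nor do we treat the tree of rank $3$. However, for $N\geq3$ a tree group has an index-$2$ subgroup of rank $N$ to which Item (1) applies \cite[Lem.~6.6]{ADLM}. So in all cases a single subgroup of index at most $2$ serves for every $n\geq N$.

\begin{corollary}\label{cor:surface}
For all $n\geq3$ and $g\geq2$, the fundamental group of the closed orientable surface of genus $g$ embeds Zariski-densely in $\SL_n(\Z)$.
\end{corollary}

The surfaces of \cite[Thm.~1.3]{ADLM} have genus two for $n\leq6$, and their genus then grows linearly in $n$. Long and Thistlethwaite \cite{LT} had earlier found Zariski-dense Hitchin surface subgroups for odd $n$. Luo and Yu \cite{LY} have recently constructed genus-two subgroups of all \emph{uniform} lattices of $\mathrm{PSL}_n(\R)$, $n\geq4$, by a different method.

The word ``virtually'' can likewise be removed from \cite[Thm.~1.4]{ADLM}.

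\begin{corollary}\label{cor:manifolds}
There is a closed hyperbolic $3$-manifold whose fundamental group embeds Zariski-densely in $\SL_n(\Z)$ for all $n\geq4$. The same holds for some complete finite-volume hyperbolic $4$-manifold and all $n\geq5$, and, for each $p\geq4$, for some closed aspherical $p$-manifold and all $n\geq2p$.
\end{corollary}

In a different direction, D.~H.~Lee \cite{Lee} has found infinitely many thin embeddings of one closed hyperbolic $3$-manifold group in $\SL_4(\Z)$.

\subsection{Zariski-dense witnesses to incoherence of $\SL_n(\Z)$}

Stover asked whether $\SL_n(\Z)$, $n\geq4$, has a Zariski-dense finitely generated subgroup that is not finitely presented. For $n\geq5$, Tsouvalas observed that there are examples among free products, and other examples are given in \cite{Dou} and \cite[Thm.~1.5]{ADLM}. The case $n=4$ is left open in \cite{ADLM}. We settle it by adjoining a transvection to a product of two free groups.

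\begin{theorem}\label{thm:incoherence}
The group $\SL_4(\Z)$ has a Zariski-dense finitely generated subgroup that is not finitely presented.
\end{theorem}

Like those of Tsouvalas, our example is a free product. We do not know whether a one-ended example exists.

\subsection{Relation to previous work}

Item (3) of Theorem \ref{thm:main} follows by Clifford theory from a proposition of Beukers and Heckman \cite{BH} (see also \cite[Ch.~1]{Katz}), and we claim no novelty for it. The new part of the theorem is the determination of the unipotent radical in Items (1) and (2). Besides \cite{BdlH}, the closest earlier work on this that we know is that of Janssen \cite{Jan}, who obtained finer arithmetic results for certain integral transvection groups preserving a possibly degenerate alternating form. The subquotient $U_B$ goes back to Vinberg. The directed graph is a standard tool for transvection groups; see for instance \cite{Ebe}.

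\subsection*{Organization of the paper}
In \S\ref{sec:prelim} we recall Vinberg's theory and the basic properties of blocks. The group $H_B$ is computed in \S\ref{sec:irreducible}, and the kernel of $G_B\to H_B$ in \S\ref{sec:kernel}. Theorems \ref{thm:vinberg} and \ref{thm:main} are proved in \S\ref{sec:proof}. Theorem \ref{thm:racg} and the two corollaries are proved in \S\ref{sec:thin}, and Theorem \ref{thm:incoherence} in \S\ref{sec:incoherence}.

\section{Groups generated by pseudo-reflections}\label{sec:prelim}

\subsection{Vinberg's reflection groups}\label{sec:vinberg}

Let $W$ be a Coxeter group with finite generating set $S$ and Coxeter matrix $(m_{st})$. A \emph{Cartan matrix compatible with $W$} is a real matrix $A$ with $A_{ss}=2$ such that, for $s\neq t$:
\begin{itemize}
\item $A_{st}\leq0$, with equality exactly when $m_{st}=2$;
\item $A_{st}A_{ts}=4\cos^2(\pi/m_{st})$ if $m_{st}<\infty$, and $A_{st}A_{ts}\geq4$ if $m_{st}=\infty$.
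\end{itemize}
Suppose that $A_{st}=\alpha_s(v_t)$ for vectors $v_s$ and linear forms $\alpha_s$ on a real vector space, and that $\bigcap_s\{\alpha_s\leq0\}$ has nonempty interior. Then $s\mapsto1-v_s\otimes\alpha_s$ defines a faithful representation of $W$ \cite[Thm.~2]{Vin}, called a \emph{representation as a reflection group}. If $A$ is invertible, we may take for $(v_s)$ the standard basis of $\R^S$ and for $(\alpha_s)$ the rows of $A$. We denote this representation by $\rho_A$.

The matrix $A$ is \emph{symmetrizable} if it is conjugate to a symmetric matrix by a positive diagonal matrix. This holds if and only if every cyclic product $A_{r_1r_2}A_{r_2r_3}\cdots A_{r_kr_1}$ with distinct indices is unchanged when the order of the indices is reversed \cite[Prop.~20]{Vin}. Finally, an irreducible Coxeter group that is not virtually abelian contains a nonabelian free group \cite{MV}. This applies whenever the rank is at least $3$ and some $m_{st}$ is infinite.

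\subsection{Blocks}\label{sec:blocks}

From here to the end of \S\ref{sec:kernel} we fix a block $B$ and drop it from the notation. Thus $G$ means $G_B$, and indices range over $B$. Let $K\subset E$ and $K'\subset F$ be the two kernels of the pairing between $E$ and $F$, so that $U=E/K$ and $U^*=F/K'$. The kernel of $\pi$ is $1+\n$, where
\[
\n=K\otimes F+E\otimes K'.
\]
This group is unipotent, so each of its closed subgroups is the exponential of its Lie algebra. The subspace $K\otimes K'$ is central in $\n$.

Suppose that $B$ is self-dual, and normalize as in \eqref{eq:selfdual}. If $\sum c_sv_s=0$, then $\sum c_s\alpha_s(v_t)=\eps\alpha_t(\sum c_sv_s)=0$. Hence $E\subset V_0$, and $P$ preserves $V_0$. The rule $f(v_s,x)=\alpha_s(x)$ is well defined on $E\times V_0$ and $\eps$-symmetric on $E\times E$, so it does extend to an $\eps$-symmetric form on $V_0$. For any such form,
\begin{equation}\label{eq:invariance}
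f(\sigma_sx,\sigma_sy)=f(x,y)+(A_{ss}-1-\eps)\,\alpha_s(x)\alpha_s(y).
\end{equation}
Thus $G\subset Q$. The form $f$ induces a nondegenerate form on $U$.

We have $U=0$ exactly when $B$ consists of a single transvection, and we then call $B$ \emph{degenerate}. In that case $G=Q=P=1+\C\,v_s\otimes\alpha_s$, and Items (2) and (3) of Theorem \ref{thm:main} are trivial. Assume from now on that $B$ is not degenerate. Then $v_s\notin K$ and $\alpha_s\notin K'$ for all $s$, so each $\sigma_s$ acts on $U$ as a pseudo-reflection.

\begin{lemma}\label{lem:U}
The $G$-module $U$ is irreducible. It is isomorphic to $U^*$ if and only if $B$ is self-dual.
\end{lemma}

\begin{proof}
Let $M\subset E$ be an invariant subspace not contained in $K$. Some $\alpha_s$ is nonzero on $M$, so $v_s\in M$. Then $v_t\in M$ whenever $t\to s$, and strong connectedness gives $M=E$.

If $B$ is self-dual, then $f$ identifies $U$ with $U^*$. Conversely, let $h$ be a nondegenerate invariant bilinear form on $U$. By Schur's lemma it is $\eps$-symmetric for some sign $\eps$. For an isometry $\sigma$, the image and the kernel of $\sigma-1$ are orthogonal. So $\alpha_s$ is proportional to $h(v_s,\cdot)$ on $U$, and after rescaling they are equal. Then $A_{st}=h(v_s,v_t)$, and the computation \eqref{eq:invariance} applied to $h$ gives $A_{ss}=1+\eps$.
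\end{proof}

In particular $H$ is reductive, since it has a faithful irreducible representation.

\section{The irreducible subquotient of a block}\label{sec:irreducible}

\begin{theorem}[{Beukers--Heckman \cite[Prop.~6.4]{BH}}]\label{thm:BH}
Let $H_1\subset\SL_d(\C)$ be a connected algebraic group that acts irreducibly on $\C^d$ and is normalized by a pseudo-reflection $\sigma$. Then either $H_1=\SL_d(\C)$, or $\det\sigma=-1$ and $H_1$ is conjugate to $\SO_d(\C)$, or $\det\sigma=1$ and $H_1$ is conjugate to $\Sp_d(\C)$.
\end{theorem}

\begin{lemma}\label{lem:clifford}
Suppose that a pseudo-reflection $\sigma$ normalizes a linear group $H_0$. Let $U_1$ be an irreducible $H_0$-submodule, or an isotypic component, of dimension at least $2$. Then $\sigma U_1=U_1$.
\end{lemma}

\begin{proof}
The subspace $U_1$ meets the fixed hyperplane of $\sigma$ nontrivially, so $\sigma U_1\cap U_1\neq0$. Moreover $\sigma U_1$ is again an irreducible submodule, respectively an isotypic component.
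\end{proof}

\begin{proposition}\label{prop:irreducible}
Item (3) of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
Let $d=\dim U$, and let $H^\circ$ be the identity component of $H$. The case $d=1$ is clear, so let $d\geq2$.

Suppose first that some irreducible $H^\circ$-submodule has dimension at least $2$. By Lemmas \ref{lem:U} and \ref{lem:clifford}, it is all of $U$. The center of $H^\circ$ is then scalar, so the derived group $H_1$ of $H^\circ$ is irreducible, and Theorem \ref{thm:BH} applies to it. If $H_1=\SL(U)$, then $H=\det^{-1}(D)$. This is (d), unless $d=2$ and $H=\SL(U)=\Sp(U)$, which is (c). Otherwise $d\geq3$, and $H_1$ is the special orthogonal or symplectic group of a form $h$. Each $\sigma_s$ multiplies $h$ by a scalar. Its fixed hyperplane is too large to be totally isotropic, so this scalar is $1$. Thus $H$ preserves $h$, and we are in case (c) by Lemma \ref{lem:U}.

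Suppose now that all irreducible $H^\circ$-submodules are lines. Then $U$ is a sum of weight spaces for $H^\circ$, which $H$ permutes transitively. If one of them has dimension at least $2$, it is $U$ by Lemma \ref{lem:clifford}, and $H^\circ$ is scalar. Let $k=[H:H^\circ]$. Each $\pi(\sigma_s)^k$ is then a scalar with eigenvalue $1$, so it is trivial. Hence $\det H$ is finite, and so is $H$.

It remains to treat the case where the weight spaces are lines. Then $H$ is monomial in a basis of weight vectors. A monomial pseudo-reflection is either diagonal, or the product of a transposition matrix $(i\,j)$ and a diagonal matrix with entries $a,a^{-1}$ in positions $i,j$ and $1$ elsewhere. A transitive group generated by transpositions is the full symmetric group. So the Lie algebra of $H^\circ$ is a non-scalar, permutation-invariant space of diagonal matrices, and it therefore contains all those of trace zero. Thus $H$ contains all diagonal matrices of determinant $1$, and hence also all permutation matrices. This gives (b).
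\end{proof}

\section{The unipotent kernel of a block}\label{sec:kernel}

The aim of this section is to prove that $G$ contains $Q\cap(1+\n)$. We write $\uu$ for the Lie algebra of $G\cap(1+\n)$. The following lemma is the key point.

\begin{lemma}\label{lem:splitting}
Let $Y$ be a finite-dimensional algebraic $G$-module spanned by the subspaces $(\sigma_s-1)Y$. Let $R\subset Y$ be a subspace on which $G$ acts trivially. If $R_0\subset R$ is a subspace with $\uu Y\subset R_0$, then $R_0=R$.
\end{lemma}

\begin{proof}
The group $G\cap(1+\n)=\exp\uu$ acts trivially on $Y/R_0$. So $Y/R_0$ is a module for the reductive group $H$, and it splits as $(R/R_0)\oplus Y'$ with $Y'$ invariant. Every $\sigma_s-1$ has its image in $Y'$. Since these images span, $R/R_0=0$.
\end{proof}

\subsection{Blocks that are not self-dual}

\begin{proposition}\label{prop:linear}
If $B$ is not self-dual, then $\uu=\n$.
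\end{proposition}

\begin{proof}
The actions of $\n$ on $E$ and on $F$ define a $G$-equivariant surjection
\[
\theta:\n\longrightarrow\Hom(U,K)\oplus\Hom(U^*,K')
\]
with kernel $K\otimes K'$. The first summand is a sum of copies of $U^*$, and the second is a sum of copies of $U$. These modules are irreducible and non-isomorphic by Lemma \ref{lem:U}. Hence
\[
\theta(\uu)=\Hom(U,R_1)\oplus\Hom(U^*,R_2)
\]
for some subspaces $R_1\subset K$ and $R_2\subset K'$.

We have $(\sigma_s-1)E=\C v_s$ and $(\sigma_s-1)F=\C\alpha_s$. Lemma \ref{lem:splitting}, applied to $E$ and to $F$, therefore gives $R_1=K$ and $R_2=K'$. So $\uu+K\otimes K'=\n$. As $K\otimes K'$ is central, $[\n,\n]=[\uu,\uu]\subset\uu$. Finally, for $\kappa\in K$, $\kappa'\in K'$, $v\in E$ and $\alpha\in F$,
\[
[\kappa\otimes\alpha,\,v\otimes\kappa']=\alpha(v)\,\kappa\otimes\kappa'.
\]
Thus $K\otimes K'\subset[\n,\n]\subset\uu$.
\end{proof}

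\subsection{Self-dual blocks}

Assume \eqref{eq:selfdual}. The module to use here is
\[
L=\mathrm{Span}(\ell_s\mid s\in B)\subset E\oplus F,\qquad \ell_s=(v_s,\alpha_s).
\]
It projects onto both $E$ and $F$. For $\ell=(v,\alpha)$ and $\ell'=(w,\beta)$ in $L$, put
\[
\langle\ell,\ell'\rangle=\alpha(w)=\eps\beta(v),\qquad
\ell\wedge\ell'=v\otimes\beta-\eps\,w\otimes\alpha\in E\otimes F.
\]
For subspaces $L',L''\subset L$, we write $L'\wedge L''$ for the span of the corresponding products in $E\otimes F$.

Since $\sigma_s^{-1}=1-\eps\,v_s\otimes\alpha_s$, the natural action on $E\oplus F$ satisfies $\sigma_s\ell=\ell-\langle\ell_s,\ell\rangle\ell_s$. So $L$ is a $G$-module, and $(\sigma_s-1)L=\C\ell_s$. Let $R$ be the radical of $\langle\cdot,\cdot\rangle$. An element $(v,\alpha)\in L$ lies in $R$ if and only if $v\in K$, and also if and only if $\alpha\in K'$. The group $G$ acts trivially on $R$, and $L/R\cong U$. Fix a linear complement $L_1$ to $R$ in $L$.

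\begin{lemma}\label{lem:LieQ}
The Lie algebra of $Q$ is $L\wedge L$, and that of $Q\cap(1+\n)$ is $R\wedge L$.
\end{lemma}

\begin{proof}
The Lie algebra of $Q$ consists of the $X\in E\otimes F$ with $f(Xx,y)+f(x,Xy)=0$ for all $x,y\in V_0$. Since $f(v,\cdot)=\alpha|_{V_0}$ for $(v,\alpha)\in L$, every $\ell\wedge\ell'$ satisfies this condition.

Conversely, let $X$ satisfy it. Write $X=\sum v_i\otimes\beta_i$ with $(v_i,\alpha_i),(w_i,\beta_i)\in L$, and let $Y=X+\eps\sum w_i\otimes\alpha_i$. Then $2X-Y\in L\wedge L$, and
\[
f(Yx,y)=f(Xx,y)+f(x,Xy)=0\qquad(x,y\in V_0).
\]
Put $K_0=\{v\mid(v,0)\in L\}$ and $K_0'=\{\alpha\mid(0,\alpha)\in L\}$. By \eqref{eq:V0}, the space $V_0$ is the annihilator of $K_0'$. So the restriction map $F\to V_0^*$ has kernel $K_0'$, and the map $E\to V_0^*$, $v\mapsto f(v,\cdot)$, has kernel $K_0$. The element $Y$ lies in the kernel of the tensor product of these two maps, which is $K_0\otimes F+E\otimes K_0'$. This space is contained in $L\wedge L$, because
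\[
(\kappa,0)\wedge(w,\beta)=\kappa\otimes\beta,\qquad(v,\alpha)\wedge(0,\kappa')=v\otimes\kappa'.
\]
Hence $X\in L\wedge L$.

For the second claim, note that $L\wedge L=R\wedge L+L_1\wedge L_1$ and $R\wedge L\subset\n$. The projections $E_1\subset E$ and $F_1\subset F$ of $L_1$ are complements to $K$ and $K'$. So $L_1\wedge L_1\subset E_1\otimes F_1$ meets $\n$ trivially.
\end{proof}

\begin{proposition}\label{prop:selfdual}
If $B$ is self-dual, then $\uu=R\wedge L$.
\end{proposition}

\begin{proof}
We have $\uu\subset R\wedge L$ by Lemma \ref{lem:LieQ}. An element $X\in E\otimes F$ acts on $E\oplus F$ by $(v,\alpha)\mapsto(Xv,-\alpha\circ X)$. For $r,r'\in R$ and $\ell,\ell'\in L$, direct computation gives
\begin{equation}\label{eq:brackets}
(r\wedge\ell)\cdot\ell'=\langle\ell,\ell'\rangle\,r,\qquad
[r\wedge\ell,\,r'\wedge\ell']=-\eps\langle\ell,\ell'\rangle\,r\wedge r'.
\end{equation}
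The first formula defines a $G$-equivariant map $\theta:R\wedge L\to\Hom(U,R)$. It vanishes on $R\wedge R$. Its restriction to $R\wedge L_1$ is onto, hence bijective by a dimension count. So $\ker\theta=R\wedge R$.

As $U$ is irreducible, $\theta(\uu)=\Hom(U,R_0)$ for some $R_0\subset R$. Lemma \ref{lem:splitting} with $Y=L$ gives $R_0=R$. Therefore $\uu+R\wedge R=R\wedge L$. Since $R\wedge R\subset K\otimes K'$ is central, $\uu$ contains $[R\wedge L,R\wedge L]$. By the second formula in \eqref{eq:brackets}, this is $R\wedge R$.
\end{proof}

\section{Proofs of Theorems \ref{thm:vinberg} and \ref{thm:main}}\label{sec:proof}

We return to the notation of the introduction, so that $G$ is the closure of the whole group. Let $\g$ be its Lie algebra.

\begin{lemma}\label{lem:m}
We have $\m\subset\g$.
\end{lemma}

\begin{proof}
First let $s\prec t$ with $s\to t$. Then $A_{ts}=0$, so $\sigma_s\sigma_t-\sigma_t\sigma_s=A_{st}\,v_s\otimes\alpha_t$. Also $\alpha_t\circ\sigma_s=\alpha_t$ and $\alpha_t\circ\sigma_t=(1-A_{tt})\alpha_t$. Hence
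\[
\sigma_s\sigma_t\sigma_s^{-1}\sigma_t^{-1}=1+\frac{A_{st}}{1-A_{tt}}\,v_s\otimes\alpha_t.
\]
This is a transvection, so $v_s\otimes\alpha_t\in\g$.

Now let $s\prec t$ be any pair with $v_s\otimes\alpha_t\in\g$. If $t\to u$, then $s\prec u$ and $A_{us}=0$, so
\[
\sigma_u^{-1}(v_s\otimes\alpha_t)\sigma_u=v_s\otimes(\alpha_t-A_{tu}\alpha_u).
\]
Thus $v_s\otimes\alpha_u\in\g$. Similarly, if $r\to s$, then $A_{tr}=0$ and
\[
\sigma_r(v_s\otimes\alpha_t)\sigma_r^{-1}=(v_s-A_{rs}v_r)\otimes\alpha_t,
\]
so $v_r\otimes\alpha_t\in\g$. Every directed path between distinct blocks contains an arrow between distinct blocks. Starting from that arrow and extending at both ends proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Item (3) is Proposition \ref{prop:irreducible}. By Propositions \ref{prop:linear} and \ref{prop:selfdual} and Lemma \ref{lem:LieQ}, we have $Q_B\cap\ker\pi_B\subset G_B\subset Q_B$. This is Item (2).

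For Item (1), we use the rule $(v_s\otimes\alpha_t)(v_{s'}\otimes\alpha_{t'})=A_{ts'}\,v_s\otimes\alpha_{t'}$. It shows that $\m$ is an ideal of the associative algebra $\m+\sum_BE_B\otimes F_B$, and that $(E_B\otimes F_B)(E_{B'}\otimes F_{B'})\subset\m$ for $B\neq B'$. For $s\prec t$ we have $\tr(v_s\otimes\alpha_t)=A_{ts}=0$. So all powers of an element of $\m$ have trace zero, and such an element is nilpotent. Therefore $1+\m=\exp\m$ is a closed connected unipotent group normalized by all the $P_B$, and distinct $P_B$ commute modulo it. By Lemma \ref{lem:m}, the group $G'=(1+\m)\prod_BG_B$ is contained in $G$. It contains every $\sigma_s$, so it remains to see that it is closed.

There are at most $\dim V$ nondegenerate blocks. Indeed, choose $s_B,t_B\in B$ with $A_{s_Bt_B}\neq0$ in each of finitely many such blocks. In an order refining $\prec$, the matrix $(\alpha_{s_B}(v_{t_{B'}}))$ is triangular and invertible. The group $1+\m$ and the groups of the degenerate blocks are closed and connected, so they generate a closed subgroup \cite[I.2.2]{Bor}. We obtain $G'$ by multiplying this subgroup by finitely many closed subgroups, each of which normalizes the product so far. Hence $G'$ is closed.
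\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vinberg}]
We complexify and apply Theorem \ref{thm:main}. There is a single block, since $W$ is irreducible. By the criterion on cyclic products, it is self-dual exactly when $A$ is symmetrizable, and then $\eps=1$. The group $\rho(W)\cong W$ contains a nonabelian free group and $\ker\pi$ is nilpotent, so $H$ is not virtually abelian. This excludes (a) and (b).

In the symmetrizable case, $H=\mathrm O(U)\supset\pi(Q)$. So $G=Q$, whose Lie algebra is given by Lemma \ref{lem:LieQ}. Otherwise $H=\SL^\pm(U)$. Since $\det g=\det\pi(g)$ on $P$, we get $G=P\cap\SL^\pm(V)$. Taking real points finishes the proof.
\end{proof}

\section{Thin Coxeter groups}\label{sec:thin}

The results on thin groups will all come from the next proposition.

\begin{proposition}\label{prop:thin}
Let $W$ be an irreducible Coxeter group of rank $N\geq3$ with an invertible compatible Cartan matrix $A$ with integer entries. Assume one of the following.
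\begin{enumerate}
\item[(i)] The matrix $A$ is not symmetrizable, $n\geq N$, and there are $s,t\in S$ such that $m_{st}=\infty$ and $m_{sr},m_{tr}$ are even or infinite for all $r\notin\{s,t\}$.
\item[(ii)] The group $W$ is right-angled, its diagram is a tree, $N\geq4$ and $n\geq N+2$.
\end{enumerate}
Then $W$ embeds Zariski-densely in $\SL_n^\pm(\Z)$.
\end{proposition}

In case (i), after exchanging $s$ and $t$ if necessary, $s$ has a neighbor $a\neq t$ in the diagram. In case (ii), choose four distinct vertices $s,t,a,b$ such that $t$ and $a$ are adjacent to $s$, and $b$ is adjacent to $s$ or to $t$. Put $J=S\smallsetminus\{s,t\}$ and $d=n-N$.

\subsection{A larger Coxeter group}

We embed $W$ in a Coxeter group of rank $n$ by sending generators to products of commuting generators. This is in the spirit of the foldings of \cite{Muh}.

Let $S'=S\sqcup\{z_1,\dots,z_d\}$. Partition $S'$ into the sets
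\[
I_s=\{s,z_1,z_3,\dots\},\qquad I_t=\{t,z_2,z_4,\dots\},\qquad I_r=\{r\}\quad(r\in J).
\]
Extend the Coxeter matrix to $S'$ as follows. For distinct $i\in I_r$ and $j\in I_{r'}$, not both in $S$, put $m_{ij}=\infty$ if $m_{rr'}=\infty$, and $m_{ij}=2$ otherwise. Let $W'$ be the resulting Coxeter group.

The formula $\iota(r)=\prod_{i\in I_r}i$ defines a homomorphism $\iota:W\to W'$. Indeed, each $\iota(r)$ is an involution. If $r\in J$ and $m_{sr}$ is finite, then $m_{sr}$ is even and the involutions $z_1,z_3,\dots$ commute with $s$ and $r$. So $(\iota(s)r)^{m_{sr}}=1$, and the same argument applies to $t$. Killing the $z_j$ gives a homomorphism $W'\to W$ that is a left inverse of $\iota$. Hence $\iota$ is injective.

Let $\mathcal X$ be the affine space of complex $S'\times S'$ matrices $A'$ with the following entries. The diagonal entries are $2$. If $m_{ij}=2$, then $A'_{ij}=0$. If $2<m_{ij}<\infty$, then $A'_{ij}=A_{ij}$. If $m_{ij}=\infty$, the entry is free. Let $(e_i)$ be the standard basis of $\C^{S'}$, let $\Pi_r$ be the coordinate projection onto $\C^{I_r}$, and put $X_r=\Pi_rA'$ for $r\in S$. Note that
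\begin{equation}\label{eq:trace}
\tr(X_{r_1}\cdots X_{r_k})=\sum_{i_1\in I_{r_1},\dots,\,i_k\in I_{r_k}}A'_{i_1i_2}A'_{i_2i_3}\cdots A'_{i_ki_1}.
\end{equation}

\begin{lemma}\label{lem:open1}
The matrices $A'\in\mathcal X$ that are invertible and for which the $X_r$ act irreducibly on $\C^{S'}$ form a nonempty Zariski-open set.
\end{lemma}

\begin{proof}
Openness follows from Burnside's theorem, so we need one example. Set $z_0=t$. Let $A'$ agree with $A$ on $S\times S$, put $A'_{z_{j-1}z_j}=-1$ and $A'_{z_jz_{j-1}}=-x_j$ for $1\leq j\leq d$, and set the other free entries to $0$. The principal minors $\delta_j$ on $S\cup\{z_1,\dots,z_j\}$ satisfy
\[
\delta_j=2\delta_{j-1}-x_j\delta_{j-2},
\]
where $\delta_0=\det A\neq0$ and $\delta_{-1}$ is the minor on $S\smallsetminus\{t\}$. So we can choose $x_j\in\{1,2\}$ successively with $\delta_j\neq0$. Then $A'$ is invertible.

Let $M$ be a subspace stable under all $X_r$. It is stable under their sum $A'$, so $A'M=M$, and it is therefore stable under all $\Pi_r$. Suppose that $e_r\in M$ for some $r\in J$. For $r'\in J$, take a path $r=r_1,\dots,r_k=r'$ in the diagram of $W$. Then $X_{r_k}\cdots X_{r_2}e_r$ is a nonzero multiple of $e_{r'}$, because the off-diagonal entries of $A'$ are nonpositive and no cancellation occurs. So $M$ contains all $e_{r'}$ with $r'\in J$, and in particular $e_a$. Next, $X_se_a=A_{sa}e_s$ and $X_te_s=A_{ts}e_t$. Applying $X_s$ and $X_t$ alternately now yields $e_{z_1},e_{z_2},\dots$ in turn. Thus $M=\C^{S'}$.

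If instead $M$ contains no $e_r$ with $r\in J$, then $\Pi_aM=0$. So the orthogonal $M^\perp$ of $M$ for the standard bilinear form contains $e_a$. It is stable under the $\Pi_r$ and under the transpose of $A'$. The same argument, applied to the transpose, gives $M^\perp=\C^{S'}$.
\end{proof}

\begin{lemma}\label{lem:open2}
There are $r_1,\dots,r_k\in S$ such that the polynomial function
\[
\tr(X_{r_1}X_{r_2}\cdots X_{r_k})-\tr(X_{r_k}\cdots X_{r_2}X_{r_1})
\]
on $\mathcal X$ is not identically zero.
\end{lemma}

\begin{proof}
In case (i), evaluate \eqref{eq:trace} at the block-diagonal matrix $A\oplus2\,\mathrm{Id}_d$, using a cyclic product of $A$ that differs from its reverse.

In case (ii), according as $b$ is adjacent to $s$ or to $t$, consider the closed walk
\[
a,\,s,\,b,\,z_1,\,t,\,z_1,\,a\qquad\text{or}\qquad a,\,s,\,t,\,b,\,z_2,\,z_1,\,z_2,\,z_1,\,a.
\]
Put $A'_{ij}=1$ if $j$ immediately follows $i$ in the walk, and set the other free entries to $0$. Take for $(r_1,\dots,r_k)$ the sequence $(a,s,b,s,t,s)$, respectively $(a,s,t,b,t,s,t,s)$. By \eqref{eq:trace}, the first trace is positive. Up to cyclic permutation, the reversed sequence begins with $(a,s,t)$, respectively $(a,s,t,s)$. A nonzero term for it would have to start with the indices $a,s$, respectively $a,s,t$. But no step of the first walk goes from $s$ to $I_t$, and no step of the second goes from $t$ to $I_s$. So the second trace is zero.
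\end{proof}

\subsection{Zariski-density}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
The points of $\mathcal X$ whose free entries are integers $\leq-3$ are Zariski-dense in $\mathcal X$. Choose such a point $A'$ in the open set of Lemma \ref{lem:open1} at which the polynomial of Lemma \ref{lem:open2} is nonzero. It is an invertible Cartan matrix compatible with $W'$. Hence
\[
\rho=\rho_{A'}\circ\iota:W\longrightarrow\SL_n^\pm(\Z)
\]
is faithful. Since $\rho(r)=1-X_r$, it is irreducible over $\C$. The element $\rho(a)$ is a reflection. Let $G$ be the complex Zariski-closure of $\rho(W)$. It suffices to prove that $G^\circ=\SL_n(\C)$.

We first show that $G^\circ$ is irreducible. It is reductive, and it is nonabelian because $W$ is not virtually abelian. So $\C^n=U_1\oplus\dots\oplus U_k$, where the $U_j$ are $W$-translates of an irreducible $G^\circ$-submodule of dimension at least $2$. By Lemma \ref{lem:clifford}, each conjugate of $a$ preserves every $U_j$, and so acts nontrivially on exactly one of them. Suppose that $k\geq2$. Pick conjugates $w_1,w_2$ of $a$ acting nontrivially on $U_1,U_2$ respectively. For every $\gamma$ in the finite-index subgroup $W_0=\rho^{-1}(G^\circ)$, the element $\gamma w_1\gamma^{-1}$ commutes with $w_2$ and differs from it.

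Now pass to the faithful representation $\rho_A$, and write $\rho_A(w_i)=1-u_i\otimes\beta_i$. If two distinct reflections commute, the linear form of each vanishes on the vector of the other. Hence $\beta_2(\rho_A(\gamma)u_1)=0$ for all $\gamma\in W_0$. But by Theorem \ref{thm:vinberg}, the closure of $\rho_A(W_0)$ contains a special orthogonal group in dimension $N\geq3$, so $\rho_A(W_0)$ is irreducible. This contradiction shows that $k=1$.

By Theorem \ref{thm:BH}, it remains to exclude $G^\circ=\SO(h)$ for a nondegenerate symmetric form $h$. In that case each involution $\rho(r)$ multiplies $h$ by a sign. If the sign is $-1$, both eigenspaces are totally isotropic, so $|I_r|=n/2$. This is impossible for $r\neq s$, as $|I_r|\leq1+d/2<n/2$. If the sign of $\rho(s)$ were $-1$, the adjoint of $\rho(st)$ would be $-\rho(ts)$, forcing $\tr\rho(st)=0$. However, \eqref{eq:trace} gives
\[
\tr\rho(st)=n-2(d+2)+\tr(X_sX_t)\geq n-2(d+2)+9(d+1)>0.
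\]
So every $\rho(r)$ preserves $h$, and every $X_r$ is self-adjoint. The trace of a product of the $X_r$ is then unchanged by reversal, contrary to the choice of $A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:racg}]
We choose $A$ by a genericity argument, as in \cite[Prop.~6.4]{ADLM}. The determinant is a nonzero polynomial in the entries $A_{rr'}$ with $m_{rr'}=\infty$. If the diagram has a cycle, so is the difference of the two cyclic products along that cycle. We may therefore take these entries to be integers $\leq-2$ such that $A$ is invertible, and not symmetrizable when there is a cycle. Proposition \ref{prop:thin} now gives the embeddings.

Suppose that $W$ is hyperbolic. By Moussong's criterion \cite{Mou}, a right-angled Coxeter group is hyperbolic if and only if its commutation graph has no induced square. In the commutation graph of $W'$, two vertices of the same $I_r$ are adjacent and have the same other neighbors, so they cannot lie on a common induced square. An induced square for $W'$ would thus project to one for $W$. Hence $W'$ is hyperbolic. A representation of an infinite irreducible hyperbolic Coxeter group as a reflection group is $P_1$-Anosov when $A'_{ij}A'_{ji}>4$ for all $m_{ij}=\infty$ \cite[Cor.~1.18]{DGKLM}. This applies to $\rho_{A'}$. The subgroup $\iota(W)$ is a retract of $W'$, hence quasiconvex, so $\rho$ is $P_1$-Anosov as well.
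\end{proof}

\subsection{Surface groups and manifold groups}

\begin{proof}[Proof of Corollary \ref{cor:surface}]
By passing to finite covers, it is enough to treat $g=2$. The cases $n=3,4$ are in \cite[Thm.~1.3]{ADLM}. For $n\geq5$, let $W$ be the reflection group of a right-angled hyperbolic pentagon. Its Coxeter diagram is a $5$-cycle, so we have the embedding $\rho$ constructed above, with $\det\rho(r)=(-1)^{|I_r|}$. We need a genus-two subgroup in the kernel of this character.

Let $T$ be the set of $r\in S$ with $|I_r|$ even, or $T=\{s\}$ if there is no such $r$. Then $T$ is a nonempty subset of the pair $\{s,t\}$ of non-adjacent sides. Define $\phi=(\phi_1,\phi_2,\phi_3):W\to(\Z/2)^3$ on $S$ as follows. The map $\phi_1$ is constant equal to $1$, and $\phi_2$ is the indicator function of $T$. The map $\phi_3$ vanishes on $T$ and takes different values on adjacent sides outside $T$. This is possible because those sides form a union of paths.

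Adjacent sides have distinct nonzero images, so $\ker\phi$ is torsion-free. It preserves orientation because of $\phi_1$. It lies in $\ker(\det\rho)$, since $\det\rho$ is $(-1)^{\phi_1}$ or $(-1)^{\phi_1+\phi_2}$. A $5$-cycle cannot be $2$-colored, so $\phi(S)$ contains three points of the affine plane $\{\phi_1=1\}$, and $\phi$ is onto. The pentagon orbifold has Euler characteristic $-1/4$. Thus $\ker\phi$ is the group of a closed orientable surface of Euler characteristic $-2$. Having finite index in $W$, it is Zariski-dense in $\SL_n(\R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:manifolds}]
We use the Coxeter groups called $W_1$ in \cite[Props.~7.1, 7.3, 7.4]{ADLM}. They have ranks $N=5$, $6$ and $2p$, and their torsion-free finite-index subgroups are fundamental groups of manifolds of the three required kinds. In each of them $m_{s_1s_2}=\infty$, and every other label at $s_1$ or $s_2$ is $2$ or $4$. Each has an invertible nonsymmetrizable compatible Cartan matrix with integer entries, constructed in the proof of \cite[Thm.~6.9]{ADLM}.

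By Proposition \ref{prop:thin}(i), $W_1$ embeds Zariski-densely in $\SL_n^\pm(\Z)$ for all $n\geq N$. For the first two groups, \cite{ADLM} also gives such an embedding for $n=N-1$. Fix a torsion-free finite-index subgroup of $W_1$ contained in the commutator subgroup. All these embeddings map it into $\SL_n(\Z)$, with Zariski-dense image.
\end{proof}

\section{A Zariski-dense witness to incoherence of $\SL_4(\Z)$}\label{sec:incoherence}

Identify $\Z^4$ with the lattice of integer $2\times2$ matrices. A pair $(g,h)\in\SL_2(\Z)\times\SL_2(\Z)$ acts on it by $x\mapsto gxh^{-1}$, with determinant $1$. We use the operator norm on $2\times2$ matrices. Put
\[
p=\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad\varphi(x)=\tr(px).
\]
Then $\varphi(p)=0$, $\|p\|=\sqrt2$ and $|\varphi(x)|\leq3\|x\|$.

\begin{lemma}\label{lem:transverse}
There are a nonabelian free group $\Lambda<\SL_2(\Z)$ of finite rank and a constant $c\in(0,1]$ such that
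\[
|\varphi(gph^{-1})|\geq c\,\|g\|\,\|h^{-1}\|\qquad\text{for all }(g,h)\in\Lambda\times\Lambda,\ (g,h)\neq(1,1).
\]
\end{lemma}

\begin{proof}
Let $I\subset\mathbb P(\R^2)$ be a closed arc of positive angle less than $\pi/4$. The matrices $p$ and $p^2$ rotate lines by $\pi/4$ and $\pi/2$, so both move $I$ off itself. Let $\mathcal R$ be the compact set of matrices of rank one and norm one whose image and kernel belong to $I$. For $x=u\otimes\xi$ and $y=u'\otimes\xi'$ in $\mathcal R$, the numbers
\[
\varphi(xpy)=\xi(pu')\,\xi'(pu),\qquad\varphi(xp)=\xi(p^2u),\qquad\varphi(py)=\xi'(p^2u')
\]
are nonzero. By compactness, there is $c\in(0,1]$ with $|\varphi(xpy)|\geq2c$ for all $x,y\in\mathcal R\cup\{1\}$ not both equal to $1$.

Choose a Schottky group $\Lambda_0<\SL_2(\Z)$ of rank two with limit set in $I$. As $g\to\infty$ in $\Lambda_0$, every limit of $g/\|g\|$ has rank one, with image and kernel in the limit set, and so belongs to $\mathcal R$. Let $\Lambda$ be the intersection of $\Lambda_0$ with a principal congruence subgroup of large level. All its nontrivial elements $g$ have large norm, so $g/\|g\|$ is as close to $\mathcal R$ as we wish. The inequality follows by uniform continuity.
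\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:incoherence}]
Let $\Lambda$ and $c$ be as in Lemma \ref{lem:transverse}. Since $-1\notin\Lambda$, the group $\Lambda\times\Lambda$ embeds in $\SL_4(\Z)$. Fix an integer $k\geq80/c^2$, and let $\tau\in\SL_4(\Z)$ be the transvection $x\mapsto x+k\varphi(x)p$. Define
\[
\Omega_1=\{\lambda x\mid\lambda\in\R^\times,\ \|x-p\|\leq c/20\},\qquad
\Omega_2=\{y\neq0\mid|\varphi(y)|\geq(c/4)\|y\|\}.
\]
If $\|x-p\|\leq c/20$, then $1\leq\|x\|\leq2$ and $|\varphi(x)|\leq3c/20$. So $\Omega_1$ and $\Omega_2$ are disjoint. For such $x$ and for $(g,h)\neq(1,1)$ in $\Lambda\times\Lambda$,
\[
|\varphi(gxh^{-1})|\geq\Big(c-\frac{3c}{20}\Big)\|g\|\,\|h^{-1}\|\geq\frac c4\,\|gxh^{-1}\|.
\]
Thus $(g,h)\Omega_1\subset\Omega_2$. For $y\in\Omega_2$ and $j\neq0$, the vector $\tau^jy$ is a nonzero multiple of $p+y/(jk\varphi(y))$, which is within $4/(kc)\leq c/20$ of $p$. Thus $\tau^j\Omega_2\subset\Omega_1$. By the ping-pong lemma, $\Lambda\times\Lambda$ and $\tau$ generate the free product $(\Lambda\times\Lambda)*\langle\tau\rangle$.

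Let $\Delta$ be the kernel of the homomorphism $\Lambda\times\Lambda\to\Z$ that sends every element of a free basis of each factor to $1$. This group is finitely generated but not finitely presented; see \cite{BB}. The same is true of $\Gamma=\Delta*\langle\tau\rangle$, which retracts onto $\Delta$.

Let $G$ be the complex Zariski-closure of $\Gamma$. Since $\Delta$ contains $[\Lambda,\Lambda]\times[\Lambda,\Lambda]$, the group $G^\circ$ contains the image of $\SL_2(\C)\times\SL_2(\C)$. This image is the special orthogonal group of the quadratic form $\det$. So $G^\circ$ is irreducible and preserves no nonzero alternating form. It is normalized by the transvection $\tau$, and Theorem \ref{thm:BH} gives $G^\circ=\SL_4(\C)$.
\end{proof}

\end{document}
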